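\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\dagger}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}[thm]{Theorem}
\newtheorem{Lem}[thm]{Lemma}

\title{A short route to Ising bosonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Dub\'edat's exact bosonization identities and of his asymptotic formula for critical spin-disorder correlators on the square lattice. The identities, planar and toroidal, follow from one finite Fourier transform. The asymptotics follow by summing a discrete spinor against explicit algebraic functions, with no use of monomer asymptotics or of convergence theorems for discrete boundary value problems.
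\end{abstract}

\section{Introduction}

The planar Ising model carries two families of observables, the spins and the disorder variables of Kadanoff and Ceva (\cite{KC}), which are exchanged by duality. According to the bosonization prescription of field theory (\cite{DSZ}), the square of a critical correlator of these variables is a free field correlator. In the plane, this is an explicit finite sum of Coulomb gas terms.

Dub\'edat (\cite{Dub}) established two forms of this prescription. The first is exact: on a planar or toroidal graph, a product of two Ising correlators is a correlator of a bipartite dimer model (Lemmas 1 and 3 there). It is obtained by following the insertions through two 8-vertex models and a 6-vertex model. The second is the Coulomb gas formula for large distance asymptotics on $\Z^2$ (Theorem 4 there). It is deduced from the first and from the analysis of monomer correlators in \cite{Dub15}, where most of the difficulty lies. Another approach to the asymptotics, based on convergence of discrete spinors in bounded domains, was developed by Chelkak, Hongler and Izyurov (\cite{CHI15,CHI21}) and streamlined with Mahfouf (\cite{CIM}).

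Here we prove both forms from scratch. For the exact identities, we expand the dimer weight in characters and observe that the sum factorizes. For the asymptotics, we use the spinor and the local Cauchy formula of \cite{CHI15,CIM}, but we never prove that the spinor converges. Instead we sum it against a continuous test function. The maximum principle and Taylor's formula then give the residue theorem up to a power of the distance, and the rest is linear algebra in fixed dimension. The error is summable over scales, so the normalizing constant requires no separate argument.

Sect.~2 contains the exact identities (Lemmas \ref{Lem:prod} and \ref{Lem:sq}). Sect.~3, which can be read independently, contains the asymptotic formula (Theorem \ref{Thm:main}). In Sect.~4 we compare with earlier proofs and indicate what is borrowed from them.

\section{Bosonization identities}

\subsection{Correlators and spin structures}

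Let $\Gamma=(V,E)$ be a finite graph on the sphere or the torus $\Sigma$, whose faces are discs. Loops and multiple edges are allowed. This includes planar domains with wired and free arcs and a non-crossing external wiring: contract each class of wired vertices to a point. We identify the edges of the dual graph $\Gamma^\dg$ with $E$. Each edge has an Ising weight $w_e\in[0,1]$ and a dual weight $w'_e$, with
$$w_e+w'_e+w_ew'_e=1.$$

Sets of edges are treated as vectors over $\F_2$, with $a\cdot b=|a\cap b|\bmod 2$ and $w^a=\prod_{e\in a}w_e$. Write $\partial,\partial^\dg$ for the boundary maps of $\Gamma,\Gamma^\dg$, and $Z\supset B$, $Z^\dg\supset B^\dg$ for their spaces of cycles and of null-homologous cycles. Then $B^\perp=Z^\dg$ and $(B^\dg)^\perp=Z$. Both $Z/B$ and $Z^\dg/B^\dg$ equal $H=H_1(\Sigma,\F_2)$, on which the product induces the intersection form. Moreover $|B^\dg|=2^{|V|-1}$ and $|B||B^\dg||H|=2^{|E|}$.

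Fix a {\em spin structure}, that is, a map $q:H\to\{\pm1\}$ with $q(h+k)=q(h)q(k)(-1)^{h\cdot k}$, and let $\kappa=\sum_hq(h)$. On the sphere, $q=\kappa=1$. On the torus there are four choices, which are the sectors of \cite{Dub}, and $\kappa=\pm2$. In all cases $\kappa^2=|H|$ and
\begin{equation}\label{eq:gauss}
\sum_{h\in H}q(h)(-1)^{h\cdot k}=\sum_{h\in H}q(h+k)q(k)=\kappa\, q(k).
\end{equation}

Given lines (sets of edges) $\gamma,\beta$ on $\Gamma$ and $\alpha,\gamma'$ on $\Gamma^\dg$, set
$$\langle\gamma,\alpha\rangle_\Gamma=2\sum_{y\in Z^\dg}q(y)(-1)^{\gamma\cdot y}w^{y+\alpha},\qquad
\langle\gamma',\beta\rangle_{\Gamma^\dg}=2\sum_{x\in Z}q(x)(-1)^{\gamma'\cdot x}(w')^{x+\beta}.$$
The cycle $y$ is the domain wall of two opposite spin configurations, and its class is their periodicity type. Thus $\langle\gamma,\alpha\rangle_\Gamma$ is the unnormalized correlator of spins $\sigma$ at $\partial\gamma$ and disorders $\mu$ at $\partial^\dg\alpha$. Likewise $\langle\gamma',\beta\rangle_{\Gamma^\dg}$ has dual spins $\sigma^\dg$ at $\partial^\dg\gamma'$ and dual disorders $\mu^\dg$ at $\partial\beta$. On the torus, as in \cite{Dub}, all lines are drawn inside a fixed fundamental domain. Then $\gamma$ and $\gamma'$ matter only through their endpoints, since $B\perp Z^\dg$ and $B^\dg\perp Z$.

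\subsection{Dimers}

A {\em corner} $c=(vf)$ is an incidence between a vertex $v=v(c)$ and a face $f=f(c)$. The corners are the edges of a quadrangulation, with one {\em quad} $vfv'f'$ for each edge $e=(vv')$.

The bipartite graph $C$ has, in each quad, a 4-cycle (a {\em city}) with one vertex for each of the four corners. Two vertices of a city whose corners share a vertex of $\Gamma$ are joined with weight $\sin\theta_e$, where $w_e=\tan(\theta_e/2)$. Two vertices whose corners share a face are joined with weight $\cos\theta_e$. Finally, the two vertices $c^\bullet,c^\circ$ corresponding to a corner $c$ are joined by a {\em road} of weight 1. The {\em magnetic} insertion $\mc O(c)=\mc O_1(c^\bullet)+\mc O_{-1}(c^\circ)$ means that we delete $c^\bullet$ or $c^\circ$ and add the two resulting dimer sums.

Insert $\mc O(c)$ at each corner of a set $D$ of even cardinality. For a vertex $u$ of $C$, put $n_u=0$ if $u$ is matched within its city and $n_u=1$ otherwise. Then $n_{c^\bullet}+n_{c^\circ}={\bf 1}_D(c)$ in $\F_2$, and $n$ sums to zero on each city. Call a function $n$ with these two properties {\em admissible}. It determines the deleted vertices and the matched roads. In the city of $e$, let
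$$p_e=n_{vf}+n_{vf'},\qquad p'_e=n_{vf}+n_{v'f}.$$
Summing over the matchings within the cities gives $n$ the weight $\prod_eW_e(p_e,p'_e)$, where
$$W_e(0,0)=1,\qquad W_e(0,1)=\sin\theta_e,\qquad W_e(1,0)=\cos\theta_e,\qquad W_e(1,1)=0.$$
(When all four $n_u$ vanish, the city contributes $\sin^2\theta_e+\cos^2\theta_e=1$.) Summing $p$ around a vertex and $p'$ around a face gives
\begin{equation}\label{eq:bdry}
\partial p=\sum_{c\in D}v(c),\qquad \partial^\dg p'=\sum_{c\in D}f(c).
\end{equation}

To obtain one admissible function $n_0$, join the corners of $D$ in pairs by paths of roads and cities in the fundamental domain, and count modulo 2 the half-roads used. Let $p_0,p_0'$ be the associated lines. The other admissible functions are $n=n_0+m$, where $m$ is a function of the corners with even sum around each quad. Equivalently, $m(vf)=\tau(v)+\tau(f)$ for two $\F_2$-valued configurations, one on vertices and one on faces, with a common periodicity type $[m]\in H$. Passing to their domain walls, we see that $n\mapsto(p+p_0,p'+p'_0)$ is two-to-one onto
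\begin{equation}\label{eq:pairs}
\{(x,y)\in Z\times Z^\dg:\ [x]=[y]\},
\end{equation}
the common class being $[m]$.

The height function $\phi$ takes values in $2\pi\Z$ on vertices, and $\phi(f)-\phi(v)=\pm\pi$ according to whether the road of $(vf)$ is matched. Hence $\cos(\phi/2)$ changes sign along $e$ iff $p'_e=1$, and $\sin(\phi/2)$ changes sign across $e$ iff $p_e=1$. The {\em electric} insertion is therefore
$$\prod_{v\in\partial\beta}\cos(\phi(v)/2)\prod_{f\in\partial^\dg\alpha}\sin(\phi(f)/2)=(-1)^{\beta\cdot p'+\alpha\cdot p}.$$
When $\phi$ is multivalued, it is continued along $\beta$ and $\alpha$, so that this formula is the definition. The general dimer correlator in the sector $q$ is
$$\langle D;\beta,\alpha\rangle_{\rm dimer}=\sum_{n\text{ admissible}}q([n+n_0])\,(-1)^{\beta\cdot p'+\alpha\cdot p}\prod_eW_e(p_e,p'_e).$$

\subsection{Factorization}

Using $w+w'+ww'=1$, one checks the four cases of the one-edge identity
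\begin{equation}\label{eq:local}
2(w+w')\,W(p,p')=\sum_{a,b\in\F_2}w^a(w')^b(-1)^{ab+ap+bp'}.
\end{equation}
Let $\varrho=\prod_e(w_e+w'_e)$. We multiply \eqref{eq:local} over the edges, substitute $a=\eta+\alpha$ and $b=\xi+\beta$, and use \eqref{eq:pairs}:
$$\langle D;\beta,\alpha\rangle_{\rm dimer}=\frac2{2^{|E|}\varrho}\sum_{\xi,\eta\subset E}w^{\eta+\alpha}(w')^{\xi+\beta}(-1)^{(\eta+\alpha)\cdot(\xi+\beta)+\eta\cdot p_0+\xi\cdot p_0'}\sum_{[x]=[y]}q(x)(-1)^{\eta\cdot x+\xi\cdot y}.$$
The inner sum vanishes unless $\eta\in B^\perp=Z^\dg$ and $\xi\in(B^\dg)^\perp=Z$. In that case, by \eqref{eq:gauss}, it equals
$$|B||B^\dg|\,\kappa\,q([\xi]+[\eta])=2^{|E|}\kappa^{-1}q(\xi)q(\eta)(-1)^{\xi\cdot\eta}.$$
The two signs $(-1)^{\xi\cdot\eta}$ cancel, and the sums over $\eta$ and $\xi$ separate:
$$\langle D;\beta,\alpha\rangle_{\rm dimer}=\frac{(-1)^{\alpha\cdot\beta}}{2\kappa\varrho}\,\langle\beta+p_0,\alpha\rangle_\Gamma\,\langle\alpha+p'_0,\beta\rangle_{\Gamma^\dg}.$$
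In view of \eqref{eq:bdry}, we have proved the following.

\begin{Lem}[Products]\label{Lem:prod}
In the planar case, and in each sector of the toroidal case, if $\partial(\gamma+\beta)=\sum_{c\in D}v(c)$ and $\partial^\dg(\gamma'+\alpha)=\sum_{c\in D}f(c)$, then
$$\langle\gamma,\alpha\rangle_\Gamma\,\langle\gamma',\beta\rangle_{\Gamma^\dg}=(-1)^{\alpha\cdot\beta}\,2\kappa\varrho\,\langle D;\beta,\alpha\rangle_{\rm dimer}.$$
\end{Lem}

In particular, place at each of several corners $c=(vf)$ an even subset of $\{\sigma(v),\mu(f),\sigma^\dg(f),\mu^\dg(v)\}$, and let $D$ consist of the corners carrying exactly one of $\sigma(v),\mu^\dg(v)$. We obtain the seven rules of \cite[Lemma 1]{Dub}:
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
Ising & Dimer & Ising & Dimer\\
\hline
$\sigma\sigma^\dg$ & $\mc O$ & $\sigma\mu$ & $\mc O\sin(\phi(f)/2)$\\
$\sigma\mu^\dg$ & $\cos(\phi(v)/2)$ & $\sigma^\dg\mu^\dg$ & $\mc O\cos(\phi(v)/2)$\\
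$\sigma^\dg\mu$ & $\sin(\phi(f)/2)$ & $\mu\mu^\dg$ & $\mc O\cos(\phi(v)/2)\sin(\phi(f)/2)$\\
$\sigma\mu\sigma^\dg\mu^\dg$ & $\cos(\phi(v)/2)\sin(\phi(f)/2)$ & &\\
\hline
\end{tabular}
\end{center}
Up to signs independent of the configuration, each electric factor at a vertex or face $u$ is $(-1)^{\tau(u)}$, and $(-1)^{n_{c^\bullet}}$ is $(-1)^{\tau(v)+\tau(f)}$. So the entry for $\mu\mu^\dg$ may also be written $\pm(\mc O_1-\mc O_{-1})$.

If one of the four types of variables occurs an odd number of times, the Ising side is zero, and so is the dimer side. Indeed, either $|D|$ is odd and there is no configuration, or the electric factor is odd under adding 1 to $\tau$ on all vertices or on all faces. (The additive constant of $\phi$ is averaged here.)

{\bf Squares.} Expand $w^a=\prod_e\frac{1+w_e}2\sum_b(w')^b(-1)^{a\cdot b}$ in the definition of $\langle\beta,\alpha\rangle_\Gamma$, and sum over $y$ with \eqref{eq:gauss}. This forces $b+\beta\in Z$ and gives Kramers--Wannier duality:
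$$\langle\beta,\alpha\rangle_\Gamma=(-1)^{\alpha\cdot\beta}\,2^{|V|-1}\kappa\prod_e\frac{1+w_e}2\ \langle\alpha,\beta\rangle_{\Gamma^\dg}.$$
Since $(1+w)(w+w')=1+w^2$, Lemma \ref{Lem:prod} with $D=\emptyset$ now yields:

\begin{Lem}[Squares]\label{Lem:sq}
In the planar case, and in each sector of the toroidal case,
$$\langle\beta,\alpha\rangle_\Gamma^2=2^{|V|}|H|\prod_e\frac{1+w_e^2}2\ \langle\emptyset;\beta,\alpha\rangle_{\rm dimer}.$$
In particular, in the planar case,
$$\E_\Gamma\Big(\prod_{i=1}^{2m}\sigma(v_i)\prod_{j=1}^{2n}\mu(f_j)\Big)^2=\E_{\rm dimer}\Big(\prod_{i=1}^{2m}\cos(\phi(v_i)/2)\prod_{j=1}^{2n}\sin(\phi(f_j)/2)\Big).$$
\end{Lem}

Our prefactors, which do not depend on the insertions, differ from those printed in \cite{Dub}. They are easily tested on the case $w\equiv0$.

\section{Critical asymptotics}

We now consider the critical model on the square lattice, $w=\sqrt2-1$, and write $\E$ for its unique Gibbs measure. Uniqueness is classical and is already part of the statement in \cite{Dub}. We use its standard consequences (see \cite{FV}): $\E$ is the limit of the free boundary measures, it is invariant under translations and spin flip, and it is mixing. We also use that even spin correlations are strictly positive, by Griffiths' inequalities. Nothing else about the model is assumed.

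For distinct points $z_1,\dots,z_{2N}\in\C$ and a set $S$ of indices of even cardinality, let
\begin{equation}\label{eq:coulomb}
\mc C_S(z)=\sum_{\substack{\eps\in\{\pm1\}^{2N}\\ \sum\eps_j=0}}\ \prod_{j\in S}\eps_j\prod_{j<k}|z_j-z_k|^{\eps_j\eps_k/2}.
\end{equation}
Our aim is to compare $\mc C_S$ with the squared correlator having disorders at the points indexed by $S$ and spins at the others. The function $\mc C_S$ is rotation invariant and homogeneous of degree $-N/2$. We may therefore apply a similarity and take the vertices and the faces of the lattice to be the even and the odd points of $\Z[i]$. Corners are then unit edges, which we identify with their midpoints, and quads are unit squares. We set $t_c=f(c)-v(c)\in\{\pm1,\pm i\}$.

\subsection{Discrete spinors}

Call a complex function on corners {\em holomorphic} if, on the four corners of each quad, it agrees with a function $z\mapsto az+b$. A {\em spinor} branching at a finite set $P\subset\Z[i]$ is an odd function on the lifts of the corners to the Riemann surface of $\prod_{p\in P}(z-p)^{1/2}$. Every quad lifts to this surface, so holomorphicity makes sense for spinors. For an oriented lattice contour, we write $\oint h=\sum_ch(c)\Delta_c$, where $\Delta_c=\pm t_c$ is the step along $c$.

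{\bf Contour sums.} The corners of a quad with center $z$ are $z+d/2$, $d\in\{\pm1,\pm i\}$, and the corresponding steps are $id$. Since $\sum_dd^k=0$ for $k=1,2,3$, we have, for holomorphic $F,\tilde F$ and for $g$ analytic on the closed quad,
\begin{equation}\label{eq:quad}
\oint_{\rm quad}F\tilde F=0,\qquad\Big|\oint_{\rm quad}Fg\Big|\leq C\max_{\rm quad}|F|\,\max_{\rm quad}|g''|.
\end{equation}
The second statement follows from the first by Taylor's formula.

{\bf Maximum principle.} Let $F$ be a holomorphic spinor and $k$ a corner. One of the quads containing $k$ has corners $k+u,k+iu$, and the other has corners $k-u,k-iu$, for some $u\in U=\{(\pm1\pm i)/2\}$. By holomorphicity, $F(k\pm u)+iF(k\pm iu)=(1+i)F(k)$. Subtracting gives $\sum_{u\in U}uF(k+u)=0$.

Let $c$ be a corner not incident to a branch point, so that $F$ has a determination on the six quads touching $c$. Apply the last relation at $k=c+u'$, multiply by $\bar u'$ and sum over $u'\in U$. This gives $4F(c)=\sum_{u\in U}F(c+2u)$. Consequently, {\em if $F$ tends to $0$ at infinity, then $|F|$ attains its maximum at a corner incident to a branch point.}

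{\bf The kernel.} Let $p\in\Z[i]$, and put $\chi_p=1$ if $p$ is a vertex and $\chi_p=-1$ if $p$ is a face. Following \cite{Dub15}, we construct a discrete version of $(z-p)^{-1/2}$. To lighten notation, we measure positions from $p$. Given a corner $c$, take a lattice path from $p$ with steps $d_1,\dots,d_k$, the last of which runs along $c$, and set
$$e(c,\lambda)=\frac1{1+\lambda d_k}\prod_{j<k}\frac{1-\lambda d_j}{1+\lambda d_j},\qquad K_p(c)=\sqrt{\frac2\pi}\int_0^{\infty\cdot\bar c}e(c,\lambda)\lambda^{-1/2}d\lambda.$$
The function $e$ does not depend on the path. On the corners $z+d/2$ of a quad it is proportional to $1-\lambda d$, so it is holomorphic in $c$.

Choose a shortest path, so that $\Re(\bar d_jc)>0$ for all $j$. Then $e(c,\cdot)$ has no pole in $\{\Re(\lambda c)\geq0\}$ and is $O(1/\lambda)$ at infinity, so the ray of integration can be rotated within this half-plane. For the four corners of a quad with center $z$, we may use the common ray $\R_+\bar z$. Hence $K_p$ is holomorphic. It branches at $p$, because the ray turns once when $c$ turns around $p$. If $c$ is incident to $p$, then $|K_p(c)|=\sqrt{2/\pi}\int_0^\infty s^{-1/2}(1+s)^{-1}ds=\sqrt{2\pi}$.

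Write $\lambda=s\bar c/|c|$. For $s\leq1$, we have $\left|\frac{1-\lambda d_j}{1+\lambda d_j}\right|\leq \exp(-\Re(\lambda d_j))$, whence $|e(c,\lambda)|\leq C\exp(-s|c|)$. For $s\leq\frac12$, Taylor's formula gives $\log e(c,\lambda)=-2s|c|+O(s^2+|c|s^3)$. Together these give
$$|e(c,\lambda)-\exp(-2s|c|)|\leq C(s^2+|c|s^3)\exp(-s|c|),\qquad s\leq 1.$$
So the range $s\leq1$ contributes $I=c^{-1/2}+O(|c|^{-5/2})$ to $K_p(c)$. Next, $t_c=\chi_p(-1)^{k-1}d_k$, so that $e(c,1/\bar\lambda)=\chi_p\bar t_c\bar\lambda\,\overline{e(c,\lambda)}$. By the substitution $s\mapsto1/s$, the range $s\geq1$ contributes $\chi_p\bar t_c\bar I$. In the original coordinates,
\begin{equation}\label{eq:kernel}
K_p(c)=g+\chi_p\bar t_c\,\bar g+O(|c-p|^{-5/2}),\qquad g=(c-p)^{-1/2}.
\end{equation}

\subsection{The Ising spinor}

Let $z_1,\dots,z_{2N}\in\Z[i]$ be distinct. Suppose that the set $T$ of indices $j$ for which $z_j$ is a face has {\em odd} cardinality, and let $\sigma_*=\prod_{j\notin T}\sigma(z_j)$. For a corner $c$, choose a finite set of edges $\ell$ with $\partial^\dg\ell=f(c)+\sum_{j\in T}z_j$, and consider
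$$X=\pm\E\big(\sigma(v(c))\,\sigma_*\,\mu_\ell\big),\qquad\mu_\ell=\prod_{(vv')\in\ell}w^{\sigma(v)\sigma(v')}.$$
Two choices of $\ell$ differ by the edge boundary of a finite set of vertices. Flipping the spins in this set shows that the two expectations differ by the sign which $\sigma(v(c))\sigma_*$ picks up under the flip. We identify the pairs $(\ell,\pm)$ accordingly. There remain two classes above each corner, carrying opposite values of $X$.

We move between consecutive corners of the quad of an edge $e$ as follows. If they share a vertex, replace $\ell$ with $\ell+e$. If they share a face, keep $\ell$, and change the sign iff $e\in\ell$. These moves respect the identifications. Their monodromy is as follows.
\begin{itemize}
\item Around a quad it is $-1$, since exactly one of $\ell,\ell+e$ contains $e$.
\item Around a vertex $v$, the set $\ell$ changes by the four edges at $v$. The monodromy is thus $-1$, unless $v$ is one of the $z_j$.
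\item Around a face $f$, it is $-1$ to the number of edges of $\ell$ bounding $f$. This is $-1$, unless $f$ is one of the $z_j$.
\end{itemize}
Along each of these loops $t_c$ makes one full turn. Therefore $F=t_c^{-1/2}X$ is a spinor branching exactly at the $z_j$, and $\bar F=t_cF$.

To see that $F$ is holomorphic, let $X_0,\dots,X_3$ be the successive values at $(vf),(v'f),(v'f'),(vf')$, starting from a representative with $e=(vv')\notin\ell$. Since $w^{\pm1}=\sqrt2\mp1$, we have $\mu_{\ell+e}=\mu_\ell(\sqrt2-\sigma(v)\sigma(v'))$. Hence
$$X_2=\sqrt2X_1-X_0,\qquad X_3=X_1-\sqrt2X_0=\sqrt2X_2-X_1.$$
It follows that $X_k=\zeta\rho^k+\bar\zeta\rho^{-k}$ for some $\zeta\in\C$, where $\rho=e^{\pm i\pi/4}$ is chosen so that each step rotates the corner by $\rho^2$ about the center of the quad. Each step multiplies $t_c$ by $\rho^{-2}$. So the values of $F$ are proportional to $\zeta\rho^{2k}+\bar\zeta$, which is affine in the position of the corner.

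Finally, in the high temperature expansion in a finite box, $\mu_\ell$ only changes the signs of some terms. Thus $|F(c)|\leq\E(\sigma(v(c))\sigma_*)$, and this tends to $0$ as $c\to\infty$, by mixing and spin flip symmetry. We record these facts, with the usual convention $\sigma^2=\mu^2=1$.

\begin{Lem}\label{Lem:spinor}
There is a holomorphic spinor $F$ branching at $z_1,\dots,z_{2N}$ and vanishing at infinity, such that $\bar F=t_cF$ and
$$|F(c)|=\Big|\E\Big(\sigma(v(c))\mu(f(c))\prod_{j\notin T}\sigma(z_j)\prod_{j\in T}\mu(z_j)\Big)\Big|.$$
\end{Lem}

\subsection{Coulomb gas sums}

Let $Q(z)=\prod_j(z-z_j)$, and choose square roots $Q'(z_j)^{1/2}$. Near $z_j$, this choice identifies the Riemann surface of $Q^{1/2}$ with that of $(z-z_j)^{1/2}$. If $P$ is a polynomial of degree less than $N$, the function $g_a=P/Q^{1/2}$ is $O(1/z)$ at infinity. It behaves like $a_j(z-z_j)^{-1/2}$ at $z_j$, where $a_j=P(z_j)/Q'(z_j)^{1/2}$. The vectors $a$ so obtained form an $N$-dimensional subspace $\mc W\subset\C^{2N}$.

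For $a,a'\in\mc W$, the residue theorem for $g_ag_{a'}$ gives $\sum_ja_ja'_j=0$. So $\overline{\mc W}$ is the Hermitian orthogonal complement of $\mc W$, and the orthogonal projection $\Pi$ onto $\mc W$ satisfies $\Pi+\bar\Pi=I$. That is,
$$\Pi=\tfrac12(I+iA),\qquad A\text{ real and antisymmetric.}$$
The matrix $A$ is bounded and depends continuously on the points (and the chosen roots). It is invariant under translations and dilations. We write $A_S$ for its principal submatrices.

The columns of ${\sf V}=\big(z_j^k/Q'(z_j)^{1/2}\big)_{1\leq j\leq 2N,\,0\leq k<N}$ form a basis of $\mc W$. By Vandermonde's formula, the minor of ${\sf V}$ with row set $J$, $|J|=N$, has squared modulus $\prod_{j\in J,k\notin J}|z_j-z_k|^{-1}$. Let ${\bf 1}_S$ be the coordinate projection on $S$. The Cauchy--Binet formula, with $J=\{j:\eps_j=-1\}$, gives
$$\mc C_S=\prod_{j<k}|z_j-z_k|^{1/2}\,\det\big({\sf V}^*(I-2\cdot{\bf 1}_S){\sf V}\big).$$
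As $\Pi={\sf V}({\sf V}^*{\sf V})^{-1}{\sf V}^*$, we conclude that
\begin{equation}\label{eq:minor}
\mc C_S/\mc C_\emptyset=\det(I-2\cdot{\bf 1}_S\Pi)=\det(-iA_S)=(-1)^{|S|/2}\det A_S.
\end{equation}
In particular $\mc C_{\{1,j\}}/\mc C_\emptyset=-A_{j1}^2$. Differentiating \eqref{eq:coulomb}, we find that the derivative of $\log\mc C_\emptyset$ with respect to $z_1$ in a direction $d$ is
\begin{equation}\label{eq:grad}
\Re(d\,\xi),\qquad\text{where }\ \xi=\frac12\sum_{j\neq1}\frac{A_{j1}^2}{z_j-z_1}.
\end{equation}

\subsection{Residues}

From now on $R\leq|z_j-z_k|\leq\Lambda R$ for all $j\neq k$, and $R$ is large. Implied constants depend only on $N$ and $\Lambda$. Let $F$ be as in Lemma \ref{Lem:spinor}, and $M=\max|F|$. Let $\square_j$ be the square with center $z_j$ and half-side $\lfloor R/10\rfloor$, and set
$$\alpha_j=\oint_{\partial\square_j}F\,(z-z_j)^{-1/2},\qquad\beta_j=\oint_{\partial\square_j}F\,(z-z_j)^{-3/2}=O(MR^{-1/2}).$$
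We first express correlators in terms of these numbers, and then find linear relations between them.

{\bf Local relations.} From $\bar F=t_cF$ and $\Delta_c=\pm t_c$ we get $F\,\bar t_c\,\bar g\,\Delta_c=\overline{Fg\Delta_c}$. So \eqref{eq:kernel} shows that, for $p$ equal or adjacent to $z_j$,
$$\oint_{\partial\square_j}FK_p=J_p+\chi_p\bar J_p+O(MR^{-3/2}),\qquad J_p=\oint_{\partial\square_j}F\,(z-p)^{-1/2}.$$
If $p=z_j$, the product $FK_p$ is single-valued in $\square_j$, and the left side vanishes by \eqref{eq:quad}. Therefore
\begin{equation}\label{eq:phase}
\Im\alpha_j=O(MR^{-3/2})\ \text{ for }j\in T,\qquad\Re\alpha_j=O(MR^{-3/2})\ \text{ for }j\notin T.
\end{equation}

If $p=z_j+d$ is a neighbor of $z_j$, the product is single-valued in $\square_j$ slit along the corner $c=z_j+d/2$, and it takes opposite values on the two sides of $c$. When we sum \eqref{eq:quad} over the quads, all interior corners cancel except $c$, which counts twice. So the left side has modulus $2\sqrt{2\pi}|F(c)|$. Also $J_p=\alpha_j+d\beta_j/2+O(MR^{-3/2})$ by Taylor's formula. Hence
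\begin{equation}\label{eq:cauchy}
\sqrt{2\pi}\,|F(z_j+d/2)|=|\Re(\alpha_j+d\beta_j/2)|+O(MR^{-3/2}),\qquad j\in T,
\end{equation}
and the same holds with $\Im$ in place of $\Re$ for $j\notin T$. In particular, by \eqref{eq:phase},
\begin{equation}\label{eq:lead}
\sqrt{2\pi}\,|F(c)|=|\alpha_j|+O(MR^{-1/2})\qquad\text{for every corner $c$ incident to $z_j$.}
\end{equation}
By the maximum principle, $M$ is the value of $|F|$ at one of these corners. It follows that, for large $R$,
\begin{equation}\label{eq:M}
M=O\big(\max_j|\alpha_j|\big).
\end{equation}

{\bf Global relations.} Take $a\in\mc W$ with $|a|\leq2$, and $k\in\{0,1\}$. Expand the test function $g=(z-z_1)^{-k}g_a$ at each branch point:
$$g=b_j(z-z_j)^{-3/2}+b'_j(z-z_j)^{-1/2}+h_j,$$
where $h_j$ is $(z-z_j)^{1/2}$ times a function analytic in $\{|z-z_j|<R\}$. The rescaled function $\zeta\mapsto R^{1/2+k}g(z_1+R\zeta)$ has the same form as $g$, with branch points $(z_j-z_1)/R$ and the same vector $a$. These parameters range over a compact set. Consequently
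\begin{align*}
|g^{(r)}(z)|&\leq CR^{1/2-k}(R+|z-z_1|)^{-1-r}&&\text{outside the squares,}\\
|h_j^{(r)}(z)|&\leq CR^{-1-k}|z-z_j|^{1/2-r}&&\text{in }\square_j,
\end{align*}
for $r=0,2$.

The product $Fg$ is single-valued. Sum \eqref{eq:quad} over the quads of a large box that lie outside the squares. The contribution of the boundary of the box tends to $0$, because $g=O(1/z)$ and $F$ vanishes at infinity. Thus
$$\sum_j\oint_{\partial\square_j}Fg=O(MR^{-1/2-k}).$$
Similarly, sum \eqref{eq:quad} for $Fh_j$ over the quads of $\square_j$, using the bound on $|h_j|$ itself for the four quads at $z_j$. This gives $\oint_{\partial\square_j}Fh_j=O(MR^{-1/2-k})$. Subtracting, we obtain an approximate residue theorem:
\begin{equation}\label{eq:res}
\sum_j(b_j\beta_j+b'_j\alpha_j)=O(MR^{-1/2-k}).
\end{equation}

For $k=0$, it says that $\sum_ja_j\alpha_j=O(MR^{-1/2})$ for all $a$ in the unit ball of $\mc W$. Equivalently, $\bar\Pi\alpha=O(MR^{-1/2})$. Taking imaginary parts,
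\begin{equation}\label{eq:lin}
\Im\alpha=A\,\Re\alpha+O(MR^{-1/2}).
\end{equation}

\subsection{Spin and disorder correlators}

{\bf Moving one spin.} Take $T=\{1\}$, and let $a=2\Pi e_1=e_1+iAe_1\in\mc W$, where $e_1$ is the first basis vector. By \eqref{eq:phase} and \eqref{eq:lin}, $\alpha=\alpha_1a+O(MR^{-1/2})$. With \eqref{eq:M}, this gives $M=O(|\alpha_1|)$.

Write $g_a=(z-z_1)^{-1/2}(1+\xi'(z-z_1)+\cdots)$ near $z_1$. The residue theorem for $g_a^2/(z-z_1)$ reads
$$2\xi'+\sum_{j\neq1}\frac{a_j^2}{z_j-z_1}=0.$$
Since $a_j=iA_{j1}$ for $j\neq1$, we see that $\xi'$ is the number $\xi$ of \eqref{eq:grad}. Now \eqref{eq:res} with $k=1$ gives
$$\beta_1=-\xi\alpha_1-\sum_{j\neq1}\frac{a_j\alpha_j}{z_j-z_1}+O(MR^{-3/2})=\alpha_1\big(\xi+O(R^{-3/2})\big).$$
Insert this in \eqref{eq:cauchy}, and use \eqref{eq:phase} and Lemma \ref{Lem:spinor}. For each of the four vertices $z_1+d$ of the face $z_1$,
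\begin{equation}\label{eq:step}
\sqrt{2\pi}\,\E\big(\sigma(z_1+d)\sigma(z_2)\cdots\sigma(z_{2N})\big)=|\alpha_1|\Big(1+\tfrac12\Re(d\,\xi)+O(R^{-3/2})\Big).
\end{equation}

{\bf Spins.} For a configuration $z$ of $2N$ distinct vertices, set
$$L(z)=\log\Big(\E\big(\sigma(z_1)\cdots\sigma(z_{2N})\big)^2\big/\mc C_\emptyset(z)\Big).$$
Two neighboring vertices lie on a common face. We have $\xi=O(1/R)$, and the second derivatives of $\log\mc C_\emptyset$ are $O(R^{-2})$. So \eqref{eq:grad} and \eqref{eq:step} show that moving one point to a neighboring vertex changes $L$ by $O(R^{-3/2})$.

The set of configurations of distinct points is open and connected in $\C^{2N}$. Hence any two elements of a compact subset are joined by a path of bounded length within a larger compact subset. We rescale such a path by $R$ and round it to the lattice. Two configurations $z,z'$ with distances in $[R,2\Lambda R]$ are then connected, up to translation, by $O(R)$ moves along which all distances stay comparable to $R$. Therefore $L(z)-L(z')=O(R^{-1/2})$.

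Applying this to $z,2z,4z,\dots$, we see that $L(2^kz)$ converges, to a limit within $O(R^{-1/2})$ of $L(z)$. Applying it to $2^kz$ and $2^kz'$, we see that the limit does not depend on $z$. So there is $c_N>0$ such that
\begin{equation}\label{eq:spins}
\E\big(\sigma(z_1)\cdots\sigma(z_{2N})\big)^2=c_N\,\mc C_\emptyset(z)\big(1+O(R^{-1/2})\big).
\end{equation}

{\bf Disorders.} Take corners $c_j=(v_jf_j)$, $j=1,\dots,2N$, with mutual distances comparable to $R$. For $|S|$ even, let
$$\Psi_S=\Big|\E\Big(\prod_{j\notin S}\sigma(v_j)\prod_{j\in S}\mu(f_j)\Big)\Big|,\qquad\Psi=\max_S\Psi_S>0.$$
We claim that, uniformly as $R\to\infty$,
\begin{equation}\label{eq:ratio}
\Psi_S^2/\Psi_\emptyset^2=\det A_S+o(1),
\end{equation}
where $A$ is evaluated at $(v_j)$. By compactness, it is enough to consider a sequence along which the translated and rescaled configurations converge, $A$ converges, and each $\Psi_S/\Psi$ has a limit $\psi_S$. Denote the limiting matrix again by $A$. We show by induction on $|S|$ that
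\begin{equation}\label{eq:ind}
\psi_S^2=\psi_\emptyset^2\det A_S.
\end{equation}
Since $\max_S\psi_S=1$, this implies $\psi_\emptyset>0$, and hence \eqref{eq:ratio}.

For $S=\emptyset$ there is nothing to prove. Otherwise write $S=T\cup\{j\}$ with $j\notin T$. Let $F$ be the spinor branching at $f_k$ for $k\in T$ and at $v_k$ for $k\notin T$. Then $|F(c_k)|=\Psi_{T\triangle\{k\}}$, and $M=O(\Psi)$ by \eqref{eq:lead} and \eqref{eq:M}. Along a subsequence, $\alpha/(\sqrt{2\pi}\Psi)$ converges to some $x+iy$ with $x,y$ real. By \eqref{eq:phase}, $x$ is supported on $T$ and $y$ vanishes on $T$. By \eqref{eq:lin}, $y=Ax$. Viewing $x$ as a vector indexed by $T$, and using \eqref{eq:lead} and the induction hypothesis, we get
$$A_Tx=0,\qquad x_k^2=\psi_{T\setminus\{k\}}^2=\psi_\emptyset^2\det A_{T\setminus\{k\}}\quad(k\in T),\qquad\psi_S=\Big|\sum_{k\in T}A_{jk}x_k\Big|.$$

The matrix $A_T$ is antisymmetric of odd order, so its adjugate is symmetric, has rank at most one, and has its columns in $\ker A_T$. The diagonal entries of $\psi_\emptyset^2\adj A_T$ are the $x_k^2$. If $x=0$, this matrix therefore vanishes. If $x\neq0$, then $\adj A_T\neq0$, so $\ker A_T$ is the line spanned by $x$. In both cases
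$$\psi_\emptyset^2\adj A_T=xx^t.$$
Expanding $\det A_S$ along the row and the column of $j$, we obtain
$$\psi_\emptyset^2\det A_S=\psi_\emptyset^2\sum_{k,l\in T}A_{jk}(\adj A_T)_{kl}A_{jl}=\Big(\sum_{k\in T}A_{jk}x_k\Big)^2=\psi_S^2,$$
which is \eqref{eq:ind}.

We now combine \eqref{eq:minor}, \eqref{eq:spins} and \eqref{eq:ratio}. Note that $\mc C_\emptyset$ is of order $R^{-N/2}$, and that moving the points by $O(1)$ changes $\mc C_S$ by $O(R^{-N/2-1})$. This proves:

\begin{Thm}\label{Thm:main}
For each $N\geq1$ there is $c_N>0$ with the following property. Let $m+n=N$ and $\Lambda\geq1$. Let $z=(x_1,\dots,x_{2m},y_1,\dots,y_{2n})$ consist of $2m$ vertices and $2n$ faces of $\Z^2$ with mutual distances in $[R,\Lambda R]$, and let $S$ be the set of indices of the faces. Then, for the critical Ising model, uniformly as $R\to\infty$,
$$\E\Big(\prod_{i=1}^{2m}\sigma(x_i)\prod_{j=1}^{2n}\mu(y_j)\Big)^2=(-1)^nc_N\sum_{\substack{\eps\in\{\pm1\}^{2N}\\ \sum\eps_j=0}}\ \prod_{j\in S}\eps_j\prod_{j<k}|z_j-z_k|^{\eps_j\eps_k/2}+o(R^{-N/2}).$$
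If $n=0$, the error is $O(R^{-(N+1)/2})$.
\end{Thm}

This is Theorem 4 of \cite{Dub}, with $c_{m,n}=(-1)^nc_{m+n}$. The sum is homogeneous of degree $-N/2$, so the two sides are asymptotically equivalent as long as the rescaled configuration stays away from its zeros. The additive form is the way to read the statement near those zeros, which do exist: by Ptolemy's theorem, the sum vanishes when two spins and two disorders alternate on a circle.

\section{Comparison with other approaches}

\subsection{Exact identities}

The identity \eqref{eq:local} is the weight relation behind the 8-vertex duality used in \cite{Dub}, and the graph $C$ and the insertions are taken from there. The interpretation of such dualities as Fourier transforms is well known; see \cite{DubAb} and, for the 8-vertex model, \cite{Mel}. The use of quadratic forms for spin structures is as in \cite{CR}. Other combinatorial routes go through XOR-Ising loops (\cite{BdT}) or double random currents (\cite{DCL}); the latter paper reproves the planar identity for squares.

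The gain in Sect.~2 is that the sign $(-1)^{a\cdot b}$ is kept and recognized as an intersection number. This replaces the intermediate vertex models, the count of sources and sinks along disorder lines, and the separate treatment of the torus. All seven rules then come out of the same computation.

\subsection{Asymptotics}

The closest earlier arguments are those of \cite{CHI15,CHI21,CIM}. The spinor of Lemma \ref{Lem:spinor} is theirs, written in the formalism of \cite{KC}, and its three-term relation is classical (see \cite{Mer}). So is the idea of integrating a discrete logarithmic derivative such as \eqref{eq:step}. The kernel $K_p$ comes from \cite{Dub15}, which builds on the discrete exponentials of \cite{Mer,Ken}. The Cauchy formula with a shifted branch point, which gives \eqref{eq:cauchy}, is from \cite{CIM}. We have included proofs of all of these. The isotropic space $\mc W$ is in the spirit of the Sato--Miwa--Jimbo theory (see \cite{Pal}). Explicit continuum formulas are derived by other means in \cite{CHI15,CHI21,BIVW}.

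In \cite{CHI15,CHI21,CIM}, the spinor is shown to converge. This involves the discrete primitive of its square, a priori regularity, and a uniqueness theorem for a Riemann boundary value problem. The normalization is then fixed using decorrelation estimates and the known asymptotics of the two-point function. In Sect.~3, the convergence theory is replaced by \eqref{eq:res}, whose only a priori input is the bound $|F|\leq M$. The normalization step disappears, because the error in \eqref{eq:step} is summable. Disorders are handled by the induction \eqref{eq:ind}, which needs no Pfaffian formula, no tracking of signs, and no assumption that correlators are nonzero.

These papers also treat bounded domains or more general lattices, and they identify the constants. We do neither, and Theorem 4 of \cite{Dub} does not require it.

\end{document}
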